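\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Loewner--Whitney theorem for sign regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Loewner--Whitney theorem factors an invertible totally non-negative matrix into diagonal and elementary bidiagonal matrices, and it is the starting point of Lusztig's theory of total positivity. The invertible variation diminishing matrices form the larger monoid of sign regular matrices, where such a theorem was known only for a few sign patterns. We prove it for all sign patterns. Every invertible sign regular matrix is uniquely the product of a \emph{core} and four totally non-negative unitriangular factors. The cores with a given sign pattern form a single cell, and the cores that are not units are exactly the irreducible elements of the monoid. The proofs work in every Lie type, where they classify the group elements that preserve the totally non-negative flag variety. They also give the closure relations among the strata, and extend Hersh's regularity theorem to every sign pattern.
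\end{abstract}

\subjclass[2020]{15B48 (primary); 15A23, 14M15, 20M13 (secondary)}
\keywords{Total positivity, sign regularity, Loewner--Whitney theorem, preserver problem, flag variety, regular CW complex}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper determines the generators of the monoid of invertible sign regular matrices, and of its analogue in every Lie type. A real $n\times n$ matrix is \textit{sign regular} (SR) with \textit{sign pattern} $\epsilon=(\epsilon_1,\ldots,\epsilon_n)\in\{\pm1\}^n$ if each $k\times k$ minor is zero or has sign $\epsilon_k$. The pattern $(1,\ldots,1)$ gives the \textit{totally non-negative} (TN) matrices. By theorems of Schoenberg~\cite{S30} and Motzkin~\cite{Mot36}, an invertible matrix is SR exactly when it never increases the number of sign changes of a vector.

The structure theory of TN matrices rests on a theorem of Whitney~\cite{Wh52} and Loewner~\cite{Lo55}: the invertible ones are generated by positive diagonal matrices and non-negative elementary bidiagonal matrices. Lusztig~\cite{Lu94} used these generators to define total positivity in reductive groups. The resulting cells were studied by Fomin--Zelevinsky~\cite{FZ99}. Fomin--Shapiro~\cite{FS00} conjectured that the unipotent cells form a regular CW complex, and Hersh~\cite{He14} proved this; see also~\cite{GKL22}.

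Much less is known for the other sign patterns. Choudhury and Yadav characterized SR matrices by variation diminution~\cite{CY-VD}, constructed examples for all sign patterns~\cite{CY-con}, and classified their linear and entrywise preservers~\cite{CY-lin,CY-ent}. In~\cite{CY-ent} they point out that these matrices are harder to analyze than totally positive ones. Triangular decompositions of SR matrices without zero minors were studied by Cort\'es--Pe\~na~\cite{CP08}. Factorization theorems are available for the pattern $(-1,\ldots,-1)$ by Huang--Chu~\cite{HC10}, and for $(1,\ldots,1,-1)$ by Huang~\cite{Hu13}. The closest result to ours is that of Chepuri--Kulkarni--Suk--Tang~\cite{CKST22}, who found generators and a cell decomposition for the invertible matrices whose minors of size at most $n-1$ are non-negative. To our knowledge, no such theorem exists beyond these patterns and their images under negation and column reversal.

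We treat all $2^n$ sign patterns at once. The statements use the following notation.

\begin{defn}\label{Def_matrix}
Let $n\geq2$ and $I:=\{1,\ldots,n-1\}$.
\begin{itemize}
\item[(i)] For $i\in I$, let $x_i(t)$ be the identity matrix with $t$ added in position $(i,i+1)$, and let $y_i(t):=x_i(t)^T$. For $M\subseteq I$, let $X_M$ and $Y_M$ be the monoids generated by the $x_i(t)$ and by the $y_i(t)$ respectively, with $i\in M$ and $t\geq0$. Set $M^*:=\{n-i:i\in M\}$.
\item[(ii)] Given $\epsilon$, put $\epsilon_0:=1$ and
\[J:=\{i\in I:\epsilon_{i-1}=\epsilon_{i+1}\},\qquad K:=I\setminus J.\]
A \textit{block} is a maximal string of consecutive integers inside $J$ or inside $K$. We call $\epsilon$ \textit{mixed} if $J$ and $K$ are both non-empty.
\item[(iii)] $B^+$ and $B^-$ are the groups of invertible upper and lower triangular matrices. The longest permutation generated by the transp.\ $s_i=(i,i+1)$ with $i\in M$ is $w_M$, and $w_0:=w_I$. The permutation matrix of $w_0$ is $P_n$.
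\item[(iv)] An invertible SR matrix is a \textit{core} if it cannot be written as $A'x_i(t)$ or $A'y_i(t)$ with $A'$ sign regular and $t>0$.
\end{itemize}
\end{defn}

Our first main result is the factorization theorem for a fixed sign pattern.

\begin{utheorem}\label{ThmA}
Let $\epsilon$ be a sign pattern whose blocks have sizes $r_1,\ldots,r_m$.
\begin{itemize}
\item[(1)] An invertible matrix $A$ is SR with sign pattern $\epsilon$ if and only if
\[A=C\,x\,x'\,y\,y',\qquad x\in X_{J^*},\quad x'\in X_{K^*},\quad y\in Y_J,\quad y'\in Y_K,\]
where $C$ is a core with sign pattern $\epsilon$. The five factors are unique and depend continuously on $A$.
\item[(2)] The cores with sign pattern $\epsilon$ are the SR matrices with that pattern which lie in
\begin{equation}\label{four}
B^-w_KB^+\;\cap\;B^+w_0w_JB^+\;\cap\;B^-w_Jw_0B^-\;\cap\;B^+w_{K^*}B^-.
\end{equation}
\item[(3)] These cores form a set homeomorphic to $\R^d$, where $d=n^2-\sum_jr_j(r_j+1)$.
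\end{itemize}
\end{utheorem}

For $\epsilon=(1,\ldots,1)$ the cores are the positive diagonal matrices, and we recover the Loewner--Whitney theorem. In general, coordinates on the set of cores come from Lemma~\ref{Lem_cell} and Theorem~\ref{Thm_gallery}.

\begin{rem}
For $\epsilon=(1,1,-1)$, Theorem~\ref{ThmA} reads
\[A=D_1\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}D_2\;x_2(t_1)\,x_1(t_2)\,y_1(t_3)\,y_2(t_4),\qquad t_1,\ldots,t_4\geq0,\]
with $D_1,D_2$ positive diagonal. The same zero-one matrix appears in~\cite{CY-ent}, as the only invertible image of such an $A$ under the entrywise signum function. For $n=3$, the two cases in the classification of entrywise preservers in~\cite{CY-ent} are the mixed and the non-mixed patterns.
\end{rem}

We prove Theorem~\ref{ThmA} by solving a preserver problem that makes sense in every Lie type.

\begin{defn}\label{Def_group}
Let $G\neq\{1\}$ be the group of real points of a split adjoint semisimple group over $\R$, with a pinning $(T,B^\pm,x_i,y_i)_{i\in I}$, simple roots $\alpha_i$ and Weyl group $W=\langle s_i\rangle$. The basic example is $PGL_n(\R)$.
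\begin{itemize}
\item[(i)] For $M\subseteq I$, define $X_M,Y_M$ as above. Let $W_M$ be the parabolic subgroup of $W$, with longest element $w_M$. Define $i^*$ by $w_0s_iw_0=s_{i^*}$. For a reduced word $w=s_{i_1}\cdots s_{i_k}$, let $X(w):=\{x_{i_1}(t_1)\cdots x_{i_k}(t_k):t_1,\ldots,t_k>0\}$, and define $Y(w)$ similarly.
\item[(ii)] $T_{>0}$ is the identity component of $T$. Lusztig's monoid $G_{\geq0}$ is generated by $T_{>0}$, $X_I$ and $Y_I$. In the flag variety $\cB:=G/B^+$, put $\cB_{>0}:=Y(w_0)B^+/B^+$, with closure $\cB_{\geq0}$.
\item[(iii)] The \textit{sign regular monoid} is $\cS:=\{g\in G:g\,\cB_{\geq0}\subseteq\cB_{\geq0}\}$. Its \textit{cores} are defined as in Definition~\ref{Def_matrix}(iv).
\item[(iv)] For each $i\in I$, the set $\cB_{\geq0}$ is ruled by oriented segments of type $i$ (see Lemma~\ref{Lem_segment}). For $J\subseteq I$, we always write $K:=I\setminus J$. Let $\cS_J$ consist of the $g\in\cS$ that preserve these orientations for $i\in J$ and reverse them for $i\in K$. Let $C_J$ be the set of cores in $\cS_J$.
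\end{itemize}
\end{defn}

For $G=PGL_n(\R)$, the monoid $\cS$ consists of the classes of SR matrices, and the two meanings of $J$ agree (Proposition~\ref{Prop_typeA}).

\begin{utheorem}\label{ThmB}
Let $G$ be as in Definition~\ref{Def_group}.
\begin{itemize}
\item[(1)] The connected components of $\cS$ are the $2^{|I|}$ sets $\cS_J$, and $\cS_I=G_{\geq0}$.
\item[(2)] Multiplication is a homeomorphism
\[C_J\times X_{J^*}\times X_{K^*}\times Y_J\times Y_K\longrightarrow\cS_J.\]
\item[(3)] $C_J$ is the intersection of $\cS_J$ with the set~\eqref{four}. It is homeomorphic to $\R^{d_J}$, where $d_J:=\dim G-2\ell(w_J)-2\ell(w_K)$.
\end{itemize}
\end{utheorem}

The factorization determines the topology of each component. Let $\mathcal{W}$ be the Coxeter group $W_{J^*}\times W_{K^*}\times W_J\times W_K$ with its Bruhat order. For $\bv=(v_1,v_2,v_3,v_4)\in\mathcal{W}$, put
\[\cS_J(\bv):=C_J\,X(v_1)\,X(v_2)\,Y(v_3)\,Y(v_4).\]

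\begin{utheorem}\label{ThmC}
Let $J\subseteq I$.
\begin{itemize}
\item[(1)] The sets $\cS_J(\bv)$ are the classes into which the four Bruhat decompositions $G=\bigsqcup_wB^{\pm}wB^{\pm}$ jointly divide $\cS_J$. Each is homeomorphic to $\R^{d_J+\ell(\bv)}$.
\item[(2)] The closure of $\cS_J(\bv)$ is the union of the $\cS_J(\mathbf{u})$ with $\mathbf{u}\leq\bv$.
\item[(3)] There is a stratum-preserving homeomorphism $\cS_J\cong\R^{d_J}\times\operatorname{Cone}(\Lambda)$, where $\Lambda$ is a regular CW complex with face poset $\mathcal{W}\setminus\{e\}$. In particular, the closure of every stratum other than $C_J$ is homeomorphic to a closed half-space.
\end{itemize}
\end{utheorem}

Once all sign patterns are allowed, a core might still be a product of SR elements with other patterns. Our last main result rules this out. Call an element \textit{irreducible} if it is neither a unit nor a product of two non-units. Let $\sigma\in G$ be the representative of $w_0$ with $\sigma x_i(t)\sigma^{-1}=y_{i^*}(t)$; for matrices it is $P_n$.

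\begin{utheorem}\label{ThmD}
Suppose that the Dynkin diagram of $G$ is connected.
\begin{itemize}
\item[(1)] The group of units of $\cS$ is $T_{>0}\cup\sigma T_{>0}$.
\item[(2)] An element of $\cS$ is irreducible if and only if it lies in $C_J$ for some $J\neq\emptyset,I$.
\end{itemize}
In particular, the irreducible elements in the monoid of invertible $n\times n$ SR matrices are exactly the cores with a mixed sign pattern.
\end{utheorem}

Thus $\cS$ is generated by its units, the $x_i(t)$ and $y_i(t)$ with $t>0$, and the mixed cores. Up to units, no mixed core can be omitted.

\begin{rem}
Like the Loewner--Whitney theorem, our results concern invertible matrices. We do not treat singular or rectangular ones. Removing one elementary factor at a time is Whitney's method, and our description of segments comes from Marsh--Rietsch~\cite{MR04}. The new ingredient is Theorem~\ref{Thm_gallery}, which identifies sign regular elements with zigzag paths in $\cB_{\geq0}$. Semigroups that preserve a subset of a flag manifold were studied by San Martin~\cite{SM01}. For recent work on the geometry of the positive semigroup and on pairs of opposite flags, see~\cite{GW26,BaK26}.
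\end{rem}

\subsection*{Organization of the paper}
Section~\ref{Sec_flag} attaches a sign pattern to each preserver of $\cB_{\geq0}$ and describes these preservers by galleries. Section~\ref{Sec_fixed} proves Theorems~\ref{ThmB}, \ref{ThmC} and~\ref{ThmA}, in this order. Section~\ref{Sec_all} allows all sign patterns and proves Theorem~\ref{ThmD}.

\section{Preservers of the totally non-negative flag variety}\label{Sec_flag}

We begin with notation and two known theorems. Write $E_w:=wB^+\in\cB$, and let $U^-$ be the unipotent radical of $B^-$. The \textit{labels} of a flag $F$ are the elements $a(F),b(F)\in W$ with
\[F\in B^-E_{a(F)}\cap B^+E_{b(F)}.\]
Let $\cR_{v,w}$ be the set of flags with labels $(v,w)$, and put $\cR^{>0}_{v,w}:=\cR_{v,w}\cap\cB_{\geq0}$. Set
\[w\triangleleft s_i:=\min\{w,ws_i\},\qquad w*s_i:=\max\{w,ws_i\}.\]
Recall that $ws_i>w$ if and only if $w\alpha_i>0$. The set of letters in a reduced word for $w$ is $\supp w$. The transpose $g\mapsto g^T$ is the anti-automorphism that fixes $T$ pointwise and exchanges $x_i(t)$ with $y_i(t)$.

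\begin{theorem}[Lusztig {\cite[\S\S2, 4, 8]{Lu94}}]\label{Thm_Lusztig}
\leavevmode
\begin{itemize}
\item[(1)] $X(w)$ is independent of the reduced word and is homeomorphic to $\R_{>0}^{\ell(w)}$. Its closure is $\bigsqcup_{v\leq w}X(v)$, and $X_M=\bigsqcup_{w\in W_M}X(w)$. The same holds for $Y$.
\item[(2)] $\cB_{>0}$ is open in $\cB$ and equals $X(w_0)E_{w_0}$.
\item[(3)] $G_{\geq0}\subseteq\cS$, and each element of $G_{>0}:=X(w_0)T_{>0}Y(w_0)$ maps $\cB_{\geq0}$ into $\cB_{>0}$.
\end{itemize}
\end{theorem}

Note that $G_{>0}$ contains elements arbitrarily close to $1$.

\begin{theorem}[Marsh--Rietsch {\cite[Theorem 11.3]{MR04}}]\label{Thm_MR}
The set $\cR^{>0}_{v,w}$ is empty unless $v\leq w$. Suppose $v\leq w$, and fix a reduced word $w=s_{i_1}\cdots s_{i_k}$. Put $v_k:=v$ and $v_{l-1}:=v_l\triangleleft s_{i_l}$. Let $f_l:=y_{i_l}(t_l)$ if $v_{l-1}=v_l$, and let $f_l:=\dot s_{i_l}$ otherwise, where $\dot s_i:=x_i(-1)y_i(1)x_i(-1)$. Then $(t_l)\mapsto f_1\cdots f_kB^+$ is a homeomorphism from $\R_{>0}^{\ell(w)-\ell(v)}$ onto $\cR^{>0}_{v,w}$.
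\end{theorem}

In particular, every $E_w$ lies in $\cB_{\geq0}$, and $\cR^{>0}_{e,w_0}=\cB_{>0}$. Hence $\cB_{>0}$ is a connected component of $\cR_{e,w_0}$.

\begin{rem}\label{Rem_sigma}
Since $G$ is adjoint, the simple roots identify $T$ with $(\R^\times)^I$. So any representative of $w_0$ can be rescaled to give the element $\sigma$. It satisfies $\sigma^2=1$ and $\sigma Y_M\sigma=X_{M^*}$. By Theorem~\ref{Thm_Lusztig}(2), $\sigma\cB_{\geq0}=\cB_{\geq0}$. Moreover,
\[a(\sigma F)=w_0\,b(F),\qquad b(\sigma F)=w_0\,a(F).\]
\end{rem}

\subsection{Segments and sign patterns}

For $M\subseteq I$, let $Q_M:=B^+W_MB^+$. An \textit{$i$-line} is a circle $L=gQ_{\{i\}}/B^+$ in $\cB$. By the Bruhat decomposition, the label $a$ takes two values $v<vs_i$ on $L$, the larger one at a single point $L_\infty$. The label $b$ takes two values $w<ws_i$, the smaller one at a single point $L_0$.

\begin{lemma}\label{Lem_segment}
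Suppose that the $i$-line $L$ contains a flag $F\in\cB_{\geq0}$ with $F\neq L_0$ or $F\neq L_\infty$. Then $L_0=fB^+$ for a product $f$ as in Theorem~\ref{Thm_MR}, and
\[L\cap\cB_{\geq0}=\{fy_i(t)B^+:0\leq t\leq\infty\},\]
where $t=\infty$ stands for $f\dot s_iB^+=L_\infty$.
\end{lemma}

\begin{proof}
The labels of $F$ are $(v,w)$, $(v,ws_i)$ or $(vs_i,ws_i)$. In each case $v\leq w$, by the lifting property of the Bruhat order. Append $i$ to a reduced word for $w$ and apply Theorem~\ref{Thm_MR}. The three corresponding cells consist of the flags $fB^+$, $fy_i(t)B^+$ with $t>0$, and $f\dot s_iB^+$, where $f$ runs over one and the same set. So $L=fQ_{\{i\}}/B^+$ for one such $f$. This $f$ is unique, because $fB^+=L_0$. As $L_\infty=f\dot s_iB^+\neq L_0$, no point of $L$ has labels $(vs_i,w)$. The lemma follows.
\end{proof}

We call this arc an \textit{$i$-segment} and orient it by increasing $t$. Write $F<_iF'$ if $F$ precedes $F'$ on an $i$-segment. The lemma has three immediate consequences. First,
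\begin{equation}\label{step}
F<_iF'\quad\Longrightarrow\quad a(F)=a(F')\triangleleft s_i,\qquad b(F')=b(F)*s_i.
\end{equation}
Second, if $F\in\cB_{\geq0}$ and $L$ is its $i$-line, then
\begin{equation}\label{extend}
a(F)s_i>a(F)\ \Longrightarrow\ F<_iL_\infty,\qquad\quad b(F)s_i<b(F)\ \Longrightarrow\ L_0<_iF.
\end{equation}
Third, for $u,u'\in Y(w_0)$,
\begin{equation}\label{frame}
uE_e<_iu'E_e\quad\Longleftrightarrow\quad u'=uy_i(t)\text{ for some }t>0.
\end{equation}
Indeed, here $L_\infty=u\dot s_iB^+$, and the arc $t>0$ lies in $\cB_{\geq0}$.

An interior point $F$ of $\cB_{\geq0}$ is different from $L_0$ and $L_\infty$ on each of its lines. So its labels are $(e,w_0)$. Thus $\cB_{>0}$ is the interior of $\cB_{\geq0}$, and
\begin{equation}\label{interior}
g\,\cB_{>0}\subseteq\cB_{>0}\qquad\text{for all }g\in\cS.
\end{equation}

\begin{prop}\label{Prop_sign}
Let $g\in\cS$ and $i\in I$. Then $g$ either preserves the relation $<_i$ or reverses it. The sets $\cS_J$ are closed in $G$ and partition $\cS$. Moreover, $G_{\geq0}\subseteq\cS_I$ and $\sigma\in\cS_\emptyset$.
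\end{prop}

\begin{proof}
An element of $\cS$ maps each $i$-segment continuously and injectively into an $i$-segment. So it is strictly monotone on that segment. Elements of $X_I$ and $T_{>0}$ preserve the label $b$. They therefore send initial points of segments to initial points, and are increasing. Elements of $Y_I$ preserve $a$, so they send final points to final points and are also increasing. Hence $G_{\geq0}\subseteq\cS_I$. By Remark~\ref{Rem_sigma}, $\sigma$ exchanges initial and final points, so $\sigma\in\cS_\emptyset$.

Next, $<_i$ is closed among pairs of distinct flags: if $F_m<_iF'_m$, $F_m\to F$ and $F'_m\to F'\neq F$, then $F<_iF'$. To see this, apply a fixed $h\in G_{>0}$ to all the flags and use~\eqref{frame}.

The set of all pairs $F<_iF'$ is connected. Indeed, the pairs inside $\cB_{>0}$ form a connected set by~\eqref{frame}, and they are dense, as one sees by applying $h\in G_{>0}$ with $h\to1$. The conditions $gF<_igF'$ and $gF'<_igF$ split the set of pairs into two closed subsets, so one of them is empty. Finally, $\cS$ is closed, and the closedness of $<_i$ shows that each $\cS_J$ is closed.
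\end{proof}

Define $\eta(g)\in\{\pm1\}^I$ by $\eta_i(g)=1$ for $i\in J$ and $\eta_i(g)=-1$ for $i\in K$, where $g\in\cS_J$. Clearly $\eta(gh)=\eta(g)\eta(h)$. In particular, $\sigma\cS_J=\cS_J\sigma=\cS_K$.

\begin{lemma}\label{Lem_ends}
Let $g\in\cS_J$, and let $(a,b)$ be the labels of $gE_e$.
\begin{itemize}
\item[(1)] For $t>0$, the labels of $gy_i(t)E_e$ are $(a,b*s_i)$ if $i\in J$, and $(a\triangleleft s_i,b)$ if $i\in K$.
\item[(2)] We have $a\in W_K$ and $b\in w_0W_J$. Also $a(gE_{w_0})\in W_J$ and $b(gE_{w_0})\in w_0W_K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), apply $g$ to $E_e<_iy_i(t)E_e<_iE_{s_i}$ and use~\eqref{step}. For (2), multiply $g$ on the right by the factors of some $u\in Y(w_0)$, one at a time. By~(1), the label $a$ changes only by reflections in $W_K$, and $b$ only by reflections in $W_J$. By~\eqref{interior}, the final labels are $(e,w_0)$. This proves the claim for $gE_e$. The claim for $gE_{w_0}$ follows by applying it to $g\sigma\in\cS_K$.
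\end{proof}

\subsection{Galleries}

A \textit{$J$-gallery of type $(i_1,\ldots,i_m)$} is a sequence $F_0,\ldots,F_m$ in $\cB_{\geq0}$ such that
\[F_{l-1}<_{i_l}F_l\ \text{ if }i_l\in J,\qquad F_l<_{i_l}F_{l-1}\ \text{ if }i_l\in K.\]
An element of $\cS_J$ maps $I$-galleries to $J$-galleries.

\begin{rem}\label{Rem_through}
Every $E\in\cB_{\geq0}$ lies on an $I$-gallery from $E_e$ to $E_{w_0}$. The type of the part before $E$ is a reduced word for $b(E)$, and that of the part after $E$ is a reduced word for $a(E)^{-1}w_0$. To build it, use~\eqref{extend} repeatedly. Move back to $L_0$ while $b\neq e$, and move forward to $L_\infty$ while $a\neq w_0$.
\end{rem}

We next show that the labels along a gallery are determined at its two ends. We need two facts about $p\in W_K$ and $q\in W_J$.
\begin{itemize}
\item[(R1)] If $j\in J$, then $pq\alpha_j$ and $q\alpha_j$ have the same sign.
\item[(R2)] Let $k\in K$. If $k$ is adjacent to an element of $\supp q$ in the Dynkin diagram, then $pq\alpha_k>0$. Otherwise $q\alpha_k=\alpha_k$.
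\end{itemize}
Both hold because $p$ does not change the coefficients of the $\alpha_j$ with $j\in J$. For (R2), note also that $-\alpha_k$ is dominant for $W_J$. So $q\alpha_k-\alpha_k$ is a non-negative combination of these $\alpha_j$, and it vanishes only if every letter of $q$ fixes $\alpha_k$.

\begin{lemma}\label{Lem_labels}
Let $F_0,\ldots,F_m$ be a $J$-gallery with $a(F_0)\in W_K$ and $a(F_m)\in W_J$. Then $a(F_l)=p_lq_l$ with $p_l\in W_K$ and $q_l\in W_J$, where
\begin{align*}
p_l&=p_{l-1}\triangleleft s_{i_l},\quad q_l=q_{l-1}&&\text{if }i_l\in K,\\
q_{l-1}&=q_l\triangleleft s_{i_l},\quad\ \ \,p_l=p_{l-1}&&\text{if }i_l\in J.
\end{align*}
In particular, all the $a(F_l)$ are determined by $a(F_0)$, $a(F_m)$ and the type.
\end{lemma}

\begin{proof}
Since $W_K\cap W_J=\{e\}$, such a factorization is unique. Start with $p_0=a(F_0)$ and $q_0=e$, and use~\eqref{step} inductively. By (R1), a step of type in $J$ obeys the stated rule. By (R2), a step of type $k\in K$ leaves $q$ unchanged. It replaces $p$ by $p\triangleleft s_k$ if $k$ is not adjacent to $\supp q$, and leaves $p$ unchanged otherwise.

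Suppose that some $k\in\supp p_l$ is adjacent to $\supp q_l$. The support of $q$ never shrinks, so later steps of type $k$ leave $p$ unchanged. Steps of other types cannot remove $k$ from $\supp p$. This contradicts $p_m=e$. Hence, whenever $k$ is adjacent to $\supp q$, we have $k\notin\supp p$ and so $p\triangleleft s_k=p$. Thus the stated rule holds at every step.
\end{proof}

Applying the lemma to the $K$-gallery $(\sigma F_l)$ gives the corresponding statement for the labels $b(F_l)$. Now combine it with Lemma~\ref{Lem_ends}(2) and Remark~\ref{Rem_through}.

\begin{cor}\label{Cor_ends}
Let $g\in\cS$. If $a(gE_e)=a(gE_{w_0})=e$, then $a(gE)=e$ for all $E\in\cB_{\geq0}$. If $b(gE_e)=b(gE_{w_0})=w_0$, then $b(gE)=w_0$ for all such $E$. In particular, $g\,\cB_{\geq0}\subseteq\cB_{>0}$ whenever $gE_e,gE_{w_0}\in\cB_{>0}$.
\end{cor}

By Theorem~\ref{Thm_Lusztig}(2), it follows that for all $E\in\cB_{\geq0}$,
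\begin{equation}\label{bigcell}
a(xE)=e\ \text{ for }x\in X(w_0),\qquad b(yE)=w_0\ \text{ for }y\in Y(w_0).
\end{equation}

\begin{lemma}\label{Lem_cell}
The set of $J$-galleries with a given type and a given sequence of labels is empty or homeomorphic to some $\R_{>0}^d$.
\end{lemma}

\begin{proof}
We induct on the length $m$, the case $m=0$ being Theorem~\ref{Thm_MR}. After applying $\sigma$ if needed, assume that $i:=i_m\in J$. Let $(a,b)$ be the prescribed labels of $F_{m-1}$. If the set is non-empty, then $as_i>a$. By Lemma~\ref{Lem_segment}, $F_{m-1}=fy_i(t)B^+$ with $t<\infty$, and $f,t$ depend continuously on $F_{m-1}\in\cR^{>0}_{a,b}$. The possible next flags are
\[F_m=fy_i(t+\theta)B^+,\qquad 0<\theta\leq\infty.\]
Their labels are $(a,b*s_i)$ for $\theta<\infty$, and $(as_i,b*s_i)$ for $\theta=\infty$. So the last step either adds one free positive parameter or is forced.
\end{proof}

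We come to the main result of this section. Fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$, and put $z_l:=s_{i_1}\cdots s_{i_l}$. Then $(E_{z_l})_{l=0}^N$ is an $I$-gallery. Let $\Gamma_J$ be the space of $J$-galleries of type $(i_1,\ldots,i_N)$, and let $\Gamma_J^\circ$ consist of those lying in $\cB_{>0}$. Set
\[\pi(g):=(gE_{z_l})_{l=0}^N,\qquad\cS_J^\circ:=\{g\in\cS_J:g\,\cB_{\geq0}\subseteq\cB_{>0}\}.\]

\begin{theorem}\label{Thm_gallery}
For every reduced word and every $J\subseteq I$, the map $\pi$ induces a homeomorphism $\cS_J/T_{>0}\to\Gamma_J$. Moreover, $\pi^{-1}(\Gamma_J)$ is the disjoint union of the closed sets $\cS_J\,t$, where $t$ runs over $\{t\in T:t^2=1\}$.
\end{theorem}

\begin{proof}
Consider all sequences of flags in which $F_{l-1}$ and $F_l$ are distinct points of an $i_l$-line. By the Bruhat decomposition, such a sequence has opposite ends and is determined by them. So $\pi$ identifies $G/T$ with the space of these sequences. We have $\pi(\cS_J)\subseteq\Gamma_J$.

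\medskip\noindent\textbf{Step 1.} \textit{If $g,gt\in\cS$ with $t\in T$, then $t\in T_{>0}$.} Otherwise $\alpha_i(t)<0$ for some $i$. Then $\cB_{\geq0}$ contains $gy_i(\theta)E_e$ for all real $\theta$, and hence a whole $i$-line. This contradicts Lemma~\ref{Lem_segment}.

\medskip\noindent\textbf{Step 2.} \textit{The set $\cS^\circ_J$ is open in $G$ and non-empty.} The condition $g\,\cB_{\geq0}\subseteq\cB_{>0}$ is open, since $\cB_{\geq0}$ is compact. The finitely many sets $\cS_J$ are closed and disjoint, so each $\cS^\circ_J$ is open.

Choose $u\in Y(w_0)$. Let $t_J\in T$ satisfy $\alpha_i(t_J)=1$ for $i\in J$ and $\alpha_i(t_J)=-1$ for $i\in K$. For $\tau\in T_{>0}$, put
\begin{equation}\label{g0}
g_0:=u\,t_J\,\tau\,u^T.
\end{equation}
By~\eqref{bigcell}, $u^T\cB_{\geq0}$ is a compact subset of $U^-E_e$. If all $\alpha_i(\tau)$ are large, then $t_J\tau$ moves this set into a small neighborhood of $E_e$. Then $u$ moves it into the open set $\cB_{>0}$. Fix such a $\tau$. The element $\tau u^T\in G_{\geq0}$ preserves every $<_i$, while conjugation by $t_J$ changes $y_i(\theta)$ to $y_i(-\theta)$ exactly when $i\in K$. By~\eqref{frame}, $g_0\in\cS_J^\circ$.

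\medskip\noindent\textbf{Step 3.} \textit{We have $\pi(\cS_J)=\Gamma_J$.} The set $\cS_JT$ is a finite union of translates of $\cS_J$, so $\pi(\cS_J)$ is closed in $G/T$. By Corollary~\ref{Cor_ends},
\[\pi(\cS_J)\cap\Gamma_J^\circ=\pi(\cS_J^\circ),\]
and this set is open and non-empty by Step~2. Since $\Gamma_J^\circ$ is connected by Lemma~\ref{Lem_cell}, we get $\Gamma_J^\circ\subseteq\pi(\cS_J)$. Applying $h\in G_{>0}$ with $h\to1$ shows that $\Gamma^\circ_J$ is dense in $\Gamma_J$. This proves Step~3.

\medskip
Steps 1 and 3 give the description of $\pi^{-1}(\Gamma_J)$, and show that $\cS_J/T_{>0}\to\Gamma_J$ is a continuous bijection. It is a closed map, being the restriction of the finite covering $G/T_{>0}\to G/T$ to a closed set.
\end{proof}

The proof also shows that $\cS_J^\circ$ is connected. It is dense in $\cS_J$, since $G_{>0}\cS_J\subseteq\cS_J^\circ$. Hence $\cS_J$ is connected.

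\section{Factorization of sign regular elements for a fixed sign pattern}\label{Sec_fixed}

Throughout this section, $J\subseteq I$ is fixed. By Lemma~\ref{Lem_ends}(2), each $g\in\cS_J$ has four invariants
\begin{align*}
\delta_K(g)&:=w_K\,a(gE_e)\in W_K,&\delta_J(g)&:=w_Jw_0\,b(gE_e)\in W_J,\\
\delta'_J(g)&:=w_J\,a(gE_{w_0})\in W_J,&\delta'_K(g)&:=w_Kw_0\,b(gE_{w_0})\in W_K.
\end{align*}
They record the positions of $g$ in the four Bruhat decompositions. All four equal $e$ exactly when $g$ lies in the set~\eqref{four}. We first show that $\delta_K$ can be removed without disturbing the other three.

\begin{prop}\label{Prop_strip}
Multiplication is a homeomorphism
\[\{g'\in\cS_J:\delta_K(g')=e\}\times Y_K\longrightarrow\cS_J.\]
If $y\in Y(v)$ with $v\in W_K$, then $\delta_K(g'y)=v$, and the other three invariants of $g'y$ equal those of $g'$.
\end{prop}

\begin{proof}
The last assertion follows from Lemma~\ref{Lem_ends}(1), since $Y_K$ fixes $E_{w_0}$.

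We prove surjectivity by induction on $\ell(\delta_K(g))$. Let $F_0:=gE_e$, and suppose that $a:=a(F_0)\neq w_K$. Choose $k\in K$ with $as_k>a$, and use a reduced word for $w_0$ that begins with $k$. Write $\pi(g)=(F_0,\ldots,F_N)$, and let $L$ be the $k$-line through $F_0$. By~\eqref{extend},
\[F_1<_kF_0<_kL_\infty.\]
The map $t\mapsto gy_k(t)E_e$ is a homeomorphism from $\R$ onto $L\setminus\{F_1\}$. It sends $[0,\infty)$ onto the part of the segment between $F_0$ and $F_1$. So for some $t_0>0$, it sends $[-t_0,0]$ onto the part between $L_\infty$ and $F_0$.

Now $y_k(t)$ fixes $E_{z_l}$ for $l\geq1$, because $z_l^{-1}\alpha_k<0$. Hence $\pi(gy_k(-t))\in\Gamma_J$ for $0\leq t\leq t_0$. This path starts in $\cS_J$, so it stays there by the last assertion of Theorem~\ref{Thm_gallery}. Put $g_1:=gy_k(-t_0)$. Then $g=g_1y_k(t_0)$ and $a(g_1E_e)=as_k$. Thus $\delta_K(g_1)$ is shorter than $\delta_K(g)$, and the induction applies.

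It remains to show that the factors are unique and continuous in $g$. Let $V^-$ be the unipotent radical of the parabolic subgroup $B^-W_KB^-$. Multiplication $V^-\times Q_K\to G$ is an open embedding. Its image contains $B^-W_KB^+$, and hence $\cS_J$. Let $u(g)\in V^-$ be the first component of $g$. The only flag in $Q_K/B^+$ with $a=w_K$ is $E_{w_K}$. So the only such flag in $gQ_K/B^+$ is $u(g)E_{w_K}$. If $g=g'y$ as in the statement, then $g'E_e=gy^{-1}E_e$ must be this flag. That is,
\[y^{-1}E_e=g^{-1}u(g)E_{w_K}.\]
The map $U^-\to\cB$, $u\mapsto uE_e$, is an open embedding. So $y$, and then $g'$, are determined by $g$ and depend continuously on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Remark~\ref{Rem_sigma}, the invariants $\delta_J(g)$, $\delta'_J(g)$ and $\delta'_K(g)$ are the first of the four invariants of $\sigma g\in\cS_K$, $g\sigma\in\cS_K$ and $\sigma g\sigma\in\cS_J$, respectively. Applying Proposition~\ref{Prop_strip} to these elements gives three more versions of it. They remove $\delta_J$, $\delta'_J$ and $\delta'_K$ by right factors in $Y_J$, $X_{J^*}$ and $X_{K^*}$, respectively. Each leaves the other three invariants unchanged.

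Let $C'$ be the subset of $\cS_J$ on which all four invariants equal $e$. Removing $\delta_K,\delta_J,\delta'_K,\delta'_J$ in turn shows that multiplication is a homeomorphism
\[C'\times X_{J^*}\times X_{K^*}\times Y_J\times Y_K\longrightarrow\cS_J.\]
Moreover, on $C'X(v_1)X(v_2)Y(v_3)Y(v_4)$ we have
\begin{equation}\label{invariants}
(\delta'_J,\ \delta'_K,\ \delta_J,\ \delta_K)=(w_0v_1w_0,\ w_0v_2w_0,\ v_3,\ v_4).
\end{equation}

We claim that $C'=C_J$. By the factorization, an element outside $C'$ is not a core. Conversely, let $g=g'y_i(t)\in\cS_J$ with $g'\in\cS$ and $t>0$. Then $g'\in\cS_J$, and we apply Lemma~\ref{Lem_ends}(1). If $i\in K$, then $a(gE_e)s_i>a(gE_e)$, so $a(gE_e)\neq w_K$. If $i\in J$, then $b(gE_e)s_i<b(gE_e)$, so $b(gE_e)\neq w_0w_J$. Thus $g\notin C'$. For $g=g'x_i(t)$, apply this argument to $g\sigma$. This proves (2) and the first part of (3).

By Theorem~\ref{Thm_gallery}, $C_J/T_{>0}$ is the set of galleries in $\Gamma_J$ with prescribed labels at the two ends. By Lemma~\ref{Lem_labels}, these galleries all have the same sequence of labels. By Lemma~\ref{Lem_cell}, they form a Euclidean space. A principal $T_{>0}$-bundle over it is trivial, so $C_J\cong\R^d$ for some $d$. By~\eqref{invariants} and Corollary~\ref{Cor_ends},
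\[\cS_J^\circ=C_JX(w_{J^*})X(w_{K^*})Y(w_J)Y(w_K).\]
This set is open in $G$, so $d=d_J$. This proves (3).

The sets $\cS_J$ are non-empty, closed, disjoint and connected, so they are the components of $\cS$. For $J=I$, the set~\eqref{four} lies in $B^+\cap B^-=T$. By Step~1 of Theorem~\ref{Thm_gallery}, $C_I=T_{>0}$. Hence $\cS_I=T_{>0}X_IY_I=G_{\geq0}$, which proves (1).
\end{proof}

To obtain the topology of the strata, we recall Hersh's theorem. Let $\chi:X_I\to[0,\infty)$ be the homomorphism with $\chi(x_i(t))=t$. Rescaling all the parameters simultaneously identifies $X_I$ with the cone over the compact set $\{\chi=1\}$.

\begin{theorem}[Hersh {\cite{He14}}]\label{Thm_Hersh}
For every finite Dynkin diagram, the sets $X(w)\cap\{\chi=1\}$ with $w\neq e$ are the open cells of a regular CW complex. In particular, their closures are closed balls.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
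Part (1) follows from Theorem~\ref{ThmB}, equation~\eqref{invariants} and Theorem~\ref{Thm_Lusztig}(1). Since $\cS_J$ is closed in $G$, part (2) follows from Theorems~\ref{ThmB}(2) and~\ref{Thm_Lusztig}(1).

For (3), use transposition on the last two factors of $X_{J^*}\times X_{K^*}\times Y_J\times Y_K$. This identifies the product, together with its strata, with the unipotent monoid of the disjoint union of the four diagrams $J^*,K^*,J,K$. The Weyl group of that diagram is $\mathcal{W}$. Now apply Theorem~\ref{Thm_Hersh}, and note that the cone over a closed ball is a closed half-space.
\end{proof}

We now return to matrices. Let $G=PGL_n(\R)$, and write $[A]$ for the class of a matrix $A$. A complete flag lies in $\cB_{\geq0}$ if and only if, for each $k$, the non-zero Pl\"ucker coordinates of its $k$-dimensional member share a sign; see Bloch--Karp~\cite{BK23}.

\begin{prop}\label{Prop_typeA}
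An invertible matrix $A$ is SR if and only if $[A]\in\cS$. If $A$ has sign pattern $\epsilon$, then $[A]\in\cS_J$ with $J=\{i:\epsilon_{i-1}=\epsilon_{i+1}\}$.
\end{prop}

\begin{proof}
If $A$ is SR, then $[A]\in\cS$ by the Cauchy--Binet formula. Conversely, let $[A]\in\cS$. Consider the non-negative vectors in $\bigwedge^k\R^n$ that represent the $k$-dimensional member of a flag in $\cB_{\geq0}$. They form a connected set, which contains every standard basis vector. The matrix $\bigwedge^kA$ sends each of them to a non-zero vector that is either non-negative or non-positive. By connectedness, the sign is the same for all of them. So $A$ is SR.

The sign pattern is locally constant on invertible SR matrices, and the products $\epsilon_{i-1}\epsilon_{i+1}$ depend only on $[A]$. They are therefore constant on the connected set $\cS_J$, and we may compute them at the element~\eqref{g0}. Let $t_J$ have diagonal entries $d_1,\ldots,d_n\in\{\pm1\}$. The leading principal minors of $g_0$ give $\epsilon_k=d_1\cdots d_k$. Thus $\epsilon_{i-1}\epsilon_{i+1}=d_id_{i+1}=\alpha_i(t_J)$.
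\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Exactly two sign patterns give the set $J$, and they are exchanged by $A\mapsto-A$. So by Proposition~\ref{Prop_typeA}, the invertible SR matrices with pattern $\epsilon$, taken modulo positive scalars, form $\cS_J$. Multiplying by a TN matrix does not change the sign pattern. Hence Theorem~\ref{ThmB} gives (1) and (2). It also gives (3), since $d=d_J+1$ and $2\ell(w_J)+2\ell(w_K)=\sum_jr_j(r_j+1)$.
\end{proof}

For matrices, the strata of Theorem~\ref{ThmC} have a concrete meaning.

\begin{cor}
Two invertible SR matrices with sign pattern $\epsilon$ have the same vanishing minors if and only if their classes lie in the same stratum $\cS_J(\bv)$. Hence exactly $\prod_j\big((r_j+1)!\big)^2$ patterns of vanishing minors occur.
\end{cor}

\begin{proof}
The vanishing minors determine the ranks of all corner submatrices, and so the four Bruhat cells. Conversely, every $z\in W$ equals some $z_l$ for a suitable reduced word for $w_0$. By Lemma~\ref{Lem_labels}, the stratum determines the labels of $AE_z$. The set of non-zero Pl\"ucker coordinates of a flag in $\cR^{>0}_{v,w}$ depends only on $(v,w)$; see~\cite{KW15,TW15}. Every minor of $A$ is, up to sign, a Pl\"ucker coordinate of some $AE_z$. Finally, the number of strata is $|\mathcal{W}|$.
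\end{proof}

\section{Irreducible sign regular elements for all sign patterns}\label{Sec_all}

In this section we study products of elements with different sign patterns. We first need a symmetry that is obvious for matrices.

\begin{lemma}\label{Lem_transpose}
For every $J\subseteq I$, we have $\cS_J^T=\cS_J$ and $C_J^T=C_J$.
\end{lemma}

\begin{proof}
Let $g\in\cS_J^\circ$. Both $gE_e$ and $gE_{w_0}$ lie in $\cB_{>0}$, so $g\in yB^+\cap xB^-$ for some $y\in Y(w_0)$ and $x\in X(w_0)$. Therefore $g^T\in B^-y^T\cap B^+x^T$. By~\eqref{bigcell}, $g^TE\in\cR_{e,w_0}$ for all $E\in\cB_{\geq0}$.

The set $\cS_J^\circ\times\cB_{\geq0}$ is connected, and $\cB_{>0}$ is a component of $\cR_{e,w_0}$. Moreover, the element~\eqref{g0} satisfies $g_0^T=g_0$. Hence $g^T\cB_{\geq0}\subseteq\cB_{>0}$ for all $g\in\cS_J^\circ$. The connected set $(\cS_J^\circ)^T\subseteq\cS$ contains $g_0$, so it lies in $\cS_J$. Taking closures gives $\cS_J^T=\cS_J$. Since the set~\eqref{four} is invariant under transposition, so is $C_J$.
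\end{proof}

From now on the Dynkin diagram is connected, and hence a tree. A \textit{block} of $g\in\cS$ is a maximal connected set of nodes on which $\eta(g)$ is constant. Let $m(g)$ be the number of edges across which $\eta(g)$ changes sign, so that $g$ has $m(g)+1$ blocks.

\begin{prop}\label{Prop_blocks}
Let $g,h\in\cS$. If $gh$ is a core and $m(h)>0$, then $m(h)>m(g)$.
\end{prop}

\begin{proof}
Let $gh\in C_J$ and $g\in\cS_{J'}$, with $K':=I\setminus J'$. It suffices to show that no block $D$ of $g$ is contained in $J$ or in $K$. For then $\eta(h)=\eta(g)\eta(gh)$ changes sign across an edge inside each of the $m(g)+1$ blocks of $g$.

Suppose that $D\subseteq K$ or $D\subseteq J$. Put $E:=hE_e$ in the first case, and $E:=hE_{w_0}$ in the second. Since $gh$ is a core, $a(gE)$ equals $w_K$ or $w_J$, respectively. In both cases
\begin{equation}\label{descent}
a(gE)\,\alpha_i<0\qquad\text{for all }i\in D.
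\end{equation}

As $m(h)>0$, Lemma~\ref{Lem_ends}(2) shows that each of $b(E)$ and $w_0a(E)$ lies in a coset $w_0W_M$ with $M\neq I$. Any $w$ in such a coset has $\supp w=I$. Indeed, if $\omega$ is the fundamental weight of a node outside $M$, then $\omega-w\omega=\omega-w_0\omega$. This is a non-zero dominant weight, so all of its simple root coefficients are positive. Therefore, on the $I$-gallery through $E$ given by Remark~\ref{Rem_through}, every letter of $I$ occurs both before and after $E$.

Apply $g$ to this gallery, and use Lemma~\ref{Lem_labels} to write $a(gE)=pq$ with $p\in W_{K'}$ and $q\in W_{J'}$. There are two cases.

\medskip\noindent\textbf{Case 1.} $D\subseteq K'$. Let $i$ be the last letter from $D$ that occurs before $E$. Just after this step, the $W_{K'}$-factor sends $\alpha_i$ to a positive root. Up to $E$, this factor then changes only by reflections from other blocks in $K'$, and these fix $\alpha_i$. So $p\alpha_i>0$, and $pq\alpha_i>0$ by (R2).

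\medskip\noindent\textbf{Case 2.} $D\subseteq J'$. Let $i$ be the first letter from $D$ that occurs after $E$. Just before this step, the $W_{J'}$-factor sends $\alpha_i$ to a positive root. Going back to $E$, this factor changes only by reflections from other blocks in $J'$. So $q\alpha_i>0$, and $pq\alpha_i>0$ by (R1).

\medskip
Both cases contradict~\eqref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Let $\mathcal{U}:=T_{>0}\cup\sigma T_{>0}$. This is a group contained in $\cS$, and it equals $C_I\cup C_\emptyset$. We claim that if $c=gh$ is a core with $g,h\in\cS$, then $g\in\mathcal{U}$ or $h\in\mathcal{U}$.

By Lemma~\ref{Lem_transpose}, $c^T=h^Tg^T$ is also a core, and transposition preserves $m(\cdot)$. If $m(g)$ and $m(h)$ were both positive, Proposition~\ref{Prop_blocks} would give $m(h)>m(g)$ and $m(g)>m(h)$. So after transposing if needed, we may assume $m(h)=0$. Then $h\in\cS_I\cup\sigma\cS_I$. By Theorem~\ref{ThmB}, $h=h_0xy$ with $h_0\in\mathcal{U}$, $x\in X_I$ and $y\in Y_I$. Since $c$ is a core, $x=y=1$. This proves the claim.

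If $g$ is a unit, apply the claim to the core $1=gg^{-1}$ to get $g\in\mathcal{U}$. This proves (1). The claim now shows that every element of $C_J$ with $J\neq\emptyset,I$ is irreducible.

Conversely, suppose that $g\in\cS$ is not a core, say $g=g'y_i(t)$ with $g'\in\cS$ and $t>0$. Then $g$ is the product of $g'y_i(t/2)$ and $y_i(t/2)$. Neither factor is a core, so neither is a unit. The same argument applies to $g=g'x_i(t)$. This proves (2). The statement for matrices follows from Proposition~\ref{Prop_typeA}, because non-zero scalar matrices are units.
\end{proof}

\end{document}
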